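\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\GAP}{\textsf{GAP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\dn}[2][a]{\lfloor #2\rfloor_{#1}}
\newcommand{\up}[1]{\lceil #1\rceil_{a}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}}

\title{Groupon Allocations with Arbitrary Target Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group-buying website divides its traffic among deals, each of which earns money only between a tipping point and a purchase limit. Kong, Li, Qin and Liu modelled this as the Group-buying Allocation Problem (\GAP), a knapsack problem with variable sizes in which the allocation must be majorized by a target vector. They gave a fully polynomial time approximation scheme (FPTAS) for strictly decreasing targets. For arbitrary targets they gave a $(\frac12-\eps)$-approximation and conjectured strong NP-hardness. We prove the following for $M$ deals and an arbitrary target.
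(1) \GAP\ can be solved exactly in pseudo-polynomial time, so the conjecture is false unless $\mathrm{P}=\mathrm{NP}$.
(2) \GAP\ has an FPTAS running in time $O(M\log M+\mathrm{poly}(1/\eps))$. This bound is new even for strictly decreasing targets.
(3) An FPTAS still exists for concave profits, but the problem becomes strongly NP-hard once a deal may have two separate allowed sizes.
(4) For arbitrary nondecreasing profits there is an approximation scheme with running time $2^{\mathrm{poly}(1/\eps)}$ times a fixed polynomial. A polynomial time approximation scheme exists even if majorization is replaced by any symmetric downward-closed constraint.
\end{abstract}

\section{Introduction}

A group-buying website shows each visitor several discounted deals, in slots of different prominence. A deal takes effect only if enough people buy it, and it closes when the merchant's capacity is reached. Kong, Li, Qin and Liu~\cite{KLQL} asked how the site should divide its traffic to maximize revenue. Two features make this difficult.
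\begin{enumerate}
\item The slots impose a whole family of constraints, one on the $r$ largest allocations for each $r$. These are easiest to check if the deals are processed from the largest allocation to the smallest.
\item The allocation of a deal is itself a decision, so this order is not known in advance.
\end{enumerate}
The algorithms of~\cite{KLQL} cut an optimal allocation into blocks and solve each block separately. They use the decrease of the slot capacities to show that different blocks use different deals. We show that blocks are unnecessary: a scan of all possible allocations from large to small can avoid reusing a deal by remembering a single index. This needs no assumption on the capacities.

\subsection{Group-buying Allocation Problem}

There are $M$ deals and $K$ slots, and slot $k$ supplies $N_k$ effective impressions. Deal $i$ earns $p_i$ per impression. It receives either nothing or between $l_i$ and $u_i$ impressions. No visitor sees a deal twice, so any $r$ deals together receive at most what the $r$ best slots supply.

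Slots sorted by quality give a nonincreasing vector $(N_1,\dots,N_K)$. Other vectors arise if the site also limits how much traffic its $r$ most exposed deals may take. Any system of such limits can be made nondecreasing in $r$ by taking suffix minima, and its successive differences then form a target vector that need not be monotone.

\subsection{Problem Formulation}

Write $\Top_r(x)$ for the sum of the $r$ largest entries of a vector $x$. As in~\cite{KLQL}, deals are called \emph{classes}.

\begin{definition}[\GAP]
We are given $M$ classes, where class $i$ has integer bounds $1\le l_i\le u_i$ and a rational unit profit $p_i>0$. We are also given a \emph{target vector} $\N=(N_1,\dots,N_K)$ of nonnegative integers, in any order. Put $C_r=N_1+\dots+N_{\min(r,K)}$ and $|\N|=C_K$. A vector $x\in\mathbb{Z}_{\ge0}^M$ \emph{fits} if
\[
\Top_r(x)\le C_r\qquad(1\le r\le M).
\]
It is \emph{feasible} if it fits and $x_i\in\{0\}\cup[l_i,u_i]$ for all $i$. The goal is a feasible $x$ of maximum profit $\sum_i p_ix_i$. The maximum is denoted by $\OPT$.
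\end{definition}

We call $x_i$ the \emph{size} of class $i$. We delete classes with $l_i>N_1$, lower each $u_i$ to at most $N_1$, and assume $K\le M$. Each class is then feasible on its own, so $F=\max_i p_iu_i$ satisfies $F\le\OPT\le MF$. Running times count arithmetic operations, including floors and $\lfloor\log_2\rfloor$, on numbers of polynomial length. All algorithms are deterministic.

\topic{Our results} The algorithms below work for every target vector.
\begin{enumerate}
\item (Section~\ref{sec:exact}) \GAP\ can be solved exactly in time $O(M^2KN_1|\N|)$. Unless $\mathrm{P}=\mathrm{NP}$, this disproves the conjecture in~\cite[Appendix B]{KLQL} that \GAP\ with a non-monotone target is strongly NP-hard.
\item (Section~\ref{sec:fptas}) Our main theorem is a $(1-\eps)$-approximation in time $O(M\log M+\eps^{-24})$. A variant runs in time $O(M^3K\eps^{-2}\log^2(2M/\eps))$. The previous ratio for arbitrary targets was $\frac12-\eps$. For strictly decreasing targets, the steps of the FPTAS in~\cite{KLQL} multiply out to $O(M^4K^3\eps^{-2}\log|\N|)$.
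\item (Appendix~\ref{app:concave}) A pseudo-polynomial algorithm and an FPTAS also exist when the profit of each class is concave on $[l_i,u_i]$.
\item (Appendix~\ref{app:hard}) If $[l_i,u_i]$ is replaced by a set of two sizes, the problem is strongly NP-hard, even with linear profits and a strictly decreasing target.
\item (Appendix~\ref{app:general}) For arbitrary nondecreasing profit functions there is an efficient polynomial time approximation scheme (EPTAS), that is, one whose polynomial has degree independent of $\eps$. By item~4 there is no FPTAS unless $\mathrm{P}=\mathrm{NP}$. We also give a PTAS under any symmetric downward-closed constraint.
\end{enumerate}

\section{Related Work}

\subsection{Studies about Group-buying}

Much of the work on daily deals is empirical; see for example~\cite{BMZ}. Grabchak et al.~\cite{GBBG} analyze greedy policies for a stochastic model in which an advertisement pays only after reaching a threshold. The closest work is~\cite{KLQL}. Besides the results quoted above, it gives a pseudo-polynomial algorithm for strictly decreasing targets and sketches an extension to targets with ties. We take from it the model, the terms \emph{addable} and \emph{deductible}, the scan for fixed sizes in Section~\ref{sec:warm}, and the exchange argument in Lemma~\ref{lem:canon}. We know of no later improvement for \GAP.

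\subsection{Relation to Knapsack and Norm-budgeted Problems}

For $K=1$ and $l_i=u_i$, \GAP\ is the knapsack problem, so it is NP-hard. Knapsack has an FPTAS~\cite{IK}, and Lawler~\cite{Lawler} obtained the running time $O(M\log(1/\eps)+\eps^{-4})$. Our main theorem gives a bound of similar form for \GAP.

When $N_1>0$, the fitting vectors are those of norm at most one in the monotone symmetric norm $\max_r\Top_r(x)/C_r$. Alem\'an Espinosa, Ibrahimpur and Swamy~\cite{AIS} study packing under a budget on an arbitrary monotone symmetric norm, and several of their results hold for any monotone symmetric function. They give a PTAS for items of fixed size. They also give a $(2+\eps)$-approximation under an additional matroid constraint, which covers the choice of at most one listed size from each class. Theorem~\ref{thm:ptas} improves this multiple-choice case to a PTAS. It makes no claim about general matroids.

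We use several standard techniques: profit rounding~\cite{IK}, trimming of dynamic programs~\cite{Woeginger}, linear and geometric grouping~\cite{FL,KK}, and shifting~\cite{Baker,HM}. Appendix~\ref{app:general} enumerates rounded profit profiles, as is done for multiple knapsack~\cite{CK}, and describes a sorted vector at geometrically spaced ranks, as in minimum-norm optimization~\cite{CS}.

\section{Warmup: Fixed Sizes}\label{sec:warm}

We need only three properties of the constraints.

\begin{lemma}\label{lem:basic}
Suppose that $x$ fits.
\begin{enumerate}
\item[(a)] It still fits after its entries are permuted or lowered.
\item[(b)] If $x_i>x_j$, it still fits after one unit is moved from entry $i$ to entry $j$.
\item[(c)] Let $x$ have $r$ positive entries, with sum $S$. Let $y_1\ge\dots\ge y_m>0$ be no larger than any of them, where $r+m\le M$. The vector obtained by adding $y_1,\dots,y_m$ as new entries fits if and only if $S+y_1+\dots+y_j\le C_{r+j}$ for $1\le j\le m$.
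\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. In (b), the sum over a set of indices grows only if the set contains $j$ but not $i$. Its new sum is then at most the old sum of the set with $j$ replaced by $i$. In (c), $\Top_1,\dots,\Top_r$ are unchanged and the displayed sums are $\Top_{r+1},\dots,\Top_{r+m}$. The remaining constraints follow because $C$ is nondecreasing.
\end{proof}

If $l_i=u_i$ for all $i$, part (c) gives an algorithm at once. Scan the classes by decreasing size, and store the best profit for each number $r$ and total size $S$ of chosen classes. A class of size $z$ can be added when $S+z\le C_{r+1}$.

With variable sizes, such a scan meets a class once for each of its possible sizes. It must choose the class at most once, and it cannot afford to remember all the classes already chosen.

\section{The Exact Algorithm for \GAP}\label{sec:exact}

\subsection{The Structure of the Optimal Solution}

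Index the classes so that $p_1\ge\dots\ge p_M$. An \emph{offer} is a pair $(i,z)$ with $z\in[l_i,u_i]$ an integer. It is \emph{deductible} if $z>l_i$ and \emph{addable} if $z<u_i$. The \emph{scan order} lists offers by decreasing size, and offers of equal size by increasing index.

\begin{definition}
A set of offers is \emph{orderly} if $i<j$ whenever it contains a deductible offer $(i,z)$ and an addable offer $(j,z')$ that comes later in scan order.
\end{definition}

The definition does not ask for distinct classes, because this follows from it.

\begin{lemma}\label{lem:once}
An orderly set contains at most one offer of each class.
\end{lemma}
\begin{proof}
If it contains $(i,z)$ and $(i,z')$ with $z>z'$, then the first is deductible and the second is addable. This gives $i<i$.
\end{proof}

Call an optimal allocation \emph{canonical} if it minimizes $\sum_i i\,x_i$ among optimal allocations.

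\begin{lemma}\label{lem:canon}
If $x$ is canonical, then $\{(i,x_i):x_i>0\}$ is orderly. Moreover, $x_i\ge x_j$ whenever $i<j$ and the two classes have the same bounds and unit profit.
\end{lemma}
\begin{proof}
Let a deductible $(i,x_i)$ precede an addable $(j,x_j)$. If $x_i=x_j$, then $i<j$ by the scan order. Suppose that $x_i>x_j$ and $j<i$, and move one unit from $i$ to $j$. The result is feasible by Lemma~\ref{lem:basic}(b). Its profit is no smaller and its value of $\sum_t t\,x_t$ is smaller, a contradiction. The second claim follows in the same way by swapping $x_i$ and $x_j$.
\end{proof}

\subsection{The Dynamic Program}

The \emph{pointer} of a set of offers is the largest index of a deductible offer in it, or $0$ if there is none. Suppose that an orderly set has pointer $k$ and that $(i,z)$ comes after all its offers. Adding $(i,z)$ keeps the set orderly exactly when
\begin{equation}\label{eq:rule}
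z=u_i\quad\text{or}\quad i>k.
\end{equation}
The new pointer is $k'=\max(k,i)$ if $z>l_i$, and $k'=k$ otherwise.

Consider the orderly subsets of the first $t$ offers whose allocations fit. Let $D_t(k,r,S)$ be the largest profit of such a set with pointer $k$, total size $S$, and $r$ offers, where $r=K$ stands for ``at least $K$''. Initially $D_0(0,0,0)=0$ and all other entries are $-\infty$.

Let $(i,z)$ be the $t$-th offer. Start with $D_t=D_{t-1}$. For each $(k,r,S)$ that satisfies \eqref{eq:rule} and $S+z\le C_{r+1}$, put $r'=\min(r+1,K)$ and update
\[
D_t(k',r',S+z)\leftarrow\max\bigl\{D_t(k',r',S+z),\ D_{t-1}(k,r,S)+p_iz\bigr\}.
\]

\begin{theorem}\label{thm:exact}
For every target vector, \GAP\ can be solved in time $O(M^2KN_1|\N|)$.
\end{theorem}
\begin{proof}
The recursion is correct by \eqref{eq:rule}, Lemma~\ref{lem:basic}(c), and the fact that $C_r=C_K$ for $r\ge K$. By Lemma~\ref{lem:once}, every finite entry is the profit of a feasible allocation. By Lemma~\ref{lem:canon}, some entry of the last table equals $\OPT$. There are at most $MN_1$ offers, and each table has $O(MK|\N|)$ entries.
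\end{proof}

\section{A Near-linear Time Approximation Scheme}\label{sec:fptas}

We first compress the instance to $\mathrm{poly}(\log M,1/\eps)$ bundles of identical classes. We then run the scan on bundles, with a trimmed table.

\subsection{A Rounding Grid}

For a power of two $a\ge2$, let
\[
\Gamma_a=\{c\,2^e: c\in\{1,\dots,2a\},\ e\in\mathbb{Z}_{\ge0}\}.
\]
It consists of the integers up to $2a$ and, for each $e\ge1$, the multiples of $2^e$ in $(a2^e,a2^{e+1}]$. Let $\dn{z}$ and $\up{z}$ denote rounding down and up to $\Gamma_a$, with $\dn{0}=0$. A \emph{cell} is a maximal set of positive integers $t$ with the same $\up{t}$. The description of $\Gamma_a$ gives the following facts.
\begin{itemize}
\item[(G1)] Each interval $(Y,2Y]$ contains at most $2a$ points of $\Gamma_a$.
\item[(G2)] $\dn{z}\ge(1-1/a)z$ if $z$ is a nonnegative integer or $z\ge a$.
\item[(G3)] $\up{t}\le t+\lfloor(t-1)/a\rfloor$ for every positive integer $t$.
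\item[(G4)] The length of the cell ending at $\gamma$ is a power of two and is at least $\gamma/(2a)$.
\end{itemize}

\begin{lemma}\label{lem:thin}
For any $v_1,\dots,v_m\ge0$ there are indices $t_1<t_2<\cdots$ in $[1,m]$ such that $t_j\ge\up{j}$ and $\sum_jv_{t_j}\ge(1-1/a)\sum_tv_t$. In particular, if $v$ is nonincreasing and we set $v_t=0$ for $t>m$, then $\sum_jv_{\up{j}}\ge(1-1/a)\sum_tv_t$.
\end{lemma}
\begin{proof}
Cut the indices into runs of $a$ consecutive ones, the last run possibly incomplete. Delete an index of least value from each complete run. This loses at most a $1/a$ fraction of the sum. The $j$-th surviving index is preceded by at least $\lfloor(j-1)/a\rfloor$ complete runs, and hence by that many deleted indices. Now apply (G3).
\end{proof}

\subsection{Compressing the Instance}

Let $a$ be the least power of two with $a\ge9/\eps$, and put $\lambda=\log_2(aM)$. Scale the profits so that $F=a^2M$.

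\topic{Step 1: removing small profits} Raise each $l_i$ to $\max(l_i,\lceil a/p_i\rceil)$, and delete the class if this exceeds $u_i$. The optimum falls by at most $aM=F/a\le\OPT/a$. Now
\begin{equation}\label{eq:range}
a\le p_il_i\le p_iu_i\le a^2M .
\end{equation}

\topic{Step 2: forming types} Group the classes into \emph{chains} according to the pair $(\dn{p_il_i},\dn{p_iu_i})$. By \eqref{eq:range} and (G1), there are $O(a^2\lambda^2)$ chains. Sort each chain by nondecreasing lower bound. An earlier class can then stand in for a later one.

\begin{lemma}\label{lem:standin}
Let $i$ and $j$ be in the same chain, with $l_i\le l_j$. For any $z\in[l_j,u_j]$, the size $z'=\min(z,u_i)$ lies in $[l_i,u_i]$ and satisfies $p_iz'\ge(1-1/a)p_jz$.
\end{lemma}
\begin{proof}
The first claim is clear. If $z'=z$, use $p_i\ge\dn{p_jl_j}/l_i\ge(1-1/a)p_j$. If $z'=u_i$, use $p_iu_i\ge\dn{p_ju_j}\ge(1-1/a)p_jz$.
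\end{proof}

In a chain $c_1,\dots,c_m$, replace each $c_t$ by a copy of $c_{\min(\up{t},m)}$. The copies of one class form a \emph{type}. There are $O(a^3\lambda^3)$ types.

\begin{lemma}\label{lem:types}
Step 2 leaves at least a $(1-1/a)^2$ fraction of the optimum. Conversely, any feasible allocation of the new instance can be converted in time $O(M)$ into one of the old instance, retaining a $1-1/a$ fraction of its profit.
\end{lemma}
\begin{proof}
In each chain, apply Lemma~\ref{lem:thin} to the profits of $c_1,\dots,c_m$ in an optimal allocation. Since $t_j\ge\up{j}$, the $j$-th new class can stand in for $c_{t_j}$ by Lemma~\ref{lem:standin}. For the converse, let $c_t$ stand in for the copy that replaced it. Both conversions only permute and lower entries.
\end{proof}

\topic{Step 3: rounding upper bounds} Replace each $u_i$ by $\max(l_i,\dn{u_i})$. By (G2), this leaves a $1-1/a$ fraction of the optimum. Call the new optimum $\OPT'$.

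\topic{Step 4: forming bundles} Index the copies by nonincreasing unit profit, keeping each type consecutive. Within a type of $w$ copies, also number the copies $1,\dots,w$ in this order. Each cell contained in $[1,w]$ defines a \emph{bundle} of copies, and any remaining copies are discarded. The number of bundles is $n=O(a^4\lambda^4)$, and $n\le M$. Number the bundles in index order. Write $w_B$ for the number of copies in bundle $B$, and $l_B,u_B$ for their bounds.

A \emph{bundle offer} $(B,z)$ gives size $z$ to every copy in $B$, where $z\in\{l_B\}\cup(\Gamma_a\cap(l_B,u_B])$. Since $u_B/l_B\le aM$, each bundle has $O(a\lambda)$ offers. The scan order, orderly sets and pointers are defined as before, with bundles in place of classes. Lemma~\ref{lem:once} and rule~\eqref{eq:rule} continue to hold.

\begin{lemma}\label{lem:bundle}
Some orderly set $Z$ of bundle offers fits and has profit at least $(1-1/a)^2\OPT'$.
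\end{lemma}
\begin{proof}
Take a canonical optimum after Step 3. Its sizes are nonincreasing within each type, by Lemma~\ref{lem:canon}. Let $\xi_B$ be the size of the last copy in $B$. For each $B$ with $\xi_B>0$, put into $Z$ the offer of size $z_B=\max(l_B,\dn{\xi_B})$. No entry has increased, so $Z$ fits. The profit bound follows from the second part of Lemma~\ref{lem:thin}, applied within each type, and from (G2).

Let a deductible $(B,z_B)$ precede an addable $(B',z_{B'})$. If the sizes are equal, then $B<B'$ by the scan order. Otherwise $\dn{\xi_B}=z_B>z_{B'}\ge\dn{\xi_{B'}}$, so $\xi_B>\xi_{B'}$. We have $\xi_B>l_B$. We also have $\xi_{B'}<u_{B'}$, because after Step 3 the equality $\xi_{B'}=u_{B'}$ would force $z_{B'}=u_{B'}$. Lemma~\ref{lem:canon}, applied to the last copies of the two bundles, gives $B<B'$.
\end{proof}

\subsection{The Trimmed Dynamic Program}

The number of chosen copies can still be as large as $M$. We keep it on a sparse grid by deleting cheap copies during the scan.

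Let $b$ be the least power of two with $b\ge an$. A \emph{state} consists of a pointer $k$ and a list that gives, for some bundles, a size and a number of copies in use. Let $r$, $S$ and $q$ be its total number of copies, total size and total profit. Its \emph{key} is $(k,r,\dn[b]{bq})$. The table holds at most one state per key, and initially holds only the empty state with pointer $0$.

Process the bundle offers in scan order. For the offer $(B,z)$, do the following with each state that was in the table just before this offer.
\begin{enumerate}
\item Skip the state unless $z=u_B$ or $B>k$. Also skip it unless
\begin{equation}\label{eq:test}
S+jz\le C_{r+j}\qquad(1\le j\le w_B).
\end{equation}
\item Form a new state by adding the $w_B$ copies with size $z$ and updating the pointer.
\item Delete copies of least profit from the new state until $\dn[b]{r+w_B}$ copies remain. Leave the pointer unchanged.
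\item Insert the new state. If its key is already present, keep the one of the two with smaller total size.
\end{enumerate}
At the end, return the most profitable state.

\begin{lemma}\label{lem:trim}
The returned state is a feasible allocation. Its profit is at least $1-2/a$ times that of the set $Z$ in Lemma~\ref{lem:bundle}.
\end{lemma}
\begin{proof}
Every state is obtained from an orderly set with the same pointer by deleting copies, so it uses no bundle twice. It fits by \eqref{eq:test} and Lemma~\ref{lem:basic}(a),(c).

Let $Q_t$ be the profit of the first $t$ offers of $Z$. We claim that whenever the scan has processed exactly $t$ offers of $Z$, the table contains a state such that
\begin{enumerate}
\item[(i)] its pointer is the pointer of the first $t$ offers of $Z$;
\item[(ii)] its entries, together with those of the remaining offers of $Z$, fit;
\item[(iii)] $\dn[b]{bq}\ge(1-1/b)^{2t}\,bQ_t$.
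\end{enumerate}
This holds initially. Suppose that such a state loses its place to another with the same key and no larger total size. Conditions (i) and (iii) depend only on the key. Condition (ii) is inherited by Lemma~\ref{lem:basic}(c), since the new state fits and none of its sizes is smaller than a remaining size of $Z$.

When the next offer of $Z$ is processed, the state passes both tests by (i) and (ii). Its extension satisfies (i) and (ii) for $t+1$, and deleting copies preserves these conditions. By (G2), at most a $1/b$ fraction of the copies is deleted. They are the cheapest, so at most a $1/b$ fraction of the profit is lost. Rounding $bq$ loses at most another $1/b$ fraction, since $bq\ge b$. This proves (iii) for $t+1$, and the claim follows.

Finally, $|Z|\le n$ and $(1-1/b)^{2n}\ge1-2/a$.
\end{proof}

\begin{theorem}\label{thm:main}
For every target vector and every $\eps\in(0,1)$, a feasible allocation of profit at least $(1-\eps)\OPT$ can be found in time $O(M\log M+\eps^{-24})$. One can also be found in time $O(M^3K\eps^{-2}\log^2(2M/\eps))$.
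\end{theorem}
\begin{proof}
Run Steps 1--4 and the dynamic program, and convert the result back by Lemma~\ref{lem:types}. The relative losses are at most $1/a$ in Step 1, $3/a$ in Lemma~\ref{lem:types}, $1/a$ in Step 3, $2/a$ in Lemma~\ref{lem:bundle} and $2/a$ in Lemma~\ref{lem:trim}. Their sum is $9/a\le\eps$.

Steps 1--4 take time $O(M\log M)$. Test~\eqref{eq:test} is equivalent to
\[
S-rz\le\min_{r<t\le r+w_B}(C_t-tz).
\]
Build a balanced binary tree on $1,\dots,M$, and store at each node the lower convex hull of its points $(t,C_t)$. This takes time $O(M\log M)$. A test then needs $O(\log M)$ binary searches on hulls, and takes time $O(\lambda^2)$.

There are $O(na\lambda)$ offers. By (G1) and \eqref{eq:range}, there are $O(n(b\lambda)^2)$ keys. Keeping each list sorted by profit per copy, we process a state in time $O(n+\lambda^2)$. With $n=O(a^4\lambda^4)$ and $b=O(an)$, the scan takes time $O(a^{23}\lambda^{23})$. If $M\ge a^{24}$, this is $O(M^{23/24}\log^{23}M)=O(M)$. Otherwise $\lambda=O(\log a)$, and it is $O(a^{24})$.

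For the second bound, omit Step 2 and make each class a bundle by itself. Then no copy is ever deleted, and a state can be stored through a link to its predecessor and processed in constant time. As in Section~\ref{sec:exact}, the key needs only $\min(r,K)$. There are $O(Ma\lambda)$ offers and $O(M\cdot K\cdot Ma\lambda)$ keys.
\end{proof}

\section{Conclusions and Future Work}

The shape of the target vector has no effect on the type of approximation that \GAP\ admits: every target allows a pseudo-polynomial algorithm and a near-linear time FPTAS. The appendices show that the shape of the profits does matter. Concave profits on one interval allow an FPTAS. Two separate sizes rule it out unless $\mathrm{P}=\mathrm{NP}$, and an EPTAS exists for all nondecreasing profits.

Three questions remain. (1) We have not optimized the exponent $24$, and the best dependence on $\eps$ is open. (2) Our near-linear bound is proved only for linear profits. (3) The questions of~\cite{KLQL} about online arrivals and deals with different deadlines are not addressed here.

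\appendix

\section{Handling Concave Profits}\label{app:concave}

Suppose that class $i$ earns nothing at size $0$ and earns $f_i(z)$ at size $z\in[l_i,u_i]$. Assume that $f_i$ is nonnegative, nondecreasing and concave on the integers of this interval, and can be evaluated in polynomial time. We replace the pointer by a marginal profit.

For $l_i<t\le u_i$, let $\kappa_i(t)=(f_i(t)-f_i(t-1),\,-i)$, and compare these pairs lexicographically. Put $\kappa_i(t)=+\infty$ for $t\le l_i$ and $\kappa_i(t)=-\infty$ for $t>u_i$. Each $\kappa_i$ is nonincreasing, and finite values of different classes are distinct. A canonical optimum $x$ satisfies
\begin{equation}\label{eq:exch}
x_i>x_j>0\quad\Longrightarrow\quad\kappa_i(x_i)>\kappa_j(x_j+1).
\end{equation}
Indeed, the left value is not $-\infty$ and the right value is not $+\infty$, so a violation has both values finite. Moving a unit from $i$ to $j$ would then raise the profit, or preserve it and lower $\sum_t t\,x_t$.

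\begin{theorem}
For every target vector, \GAP\ with concave profits has a pseudo-polynomial exact algorithm and an FPTAS.
\end{theorem}
\begin{proof}
Let $G$ be a finite set of positive integers containing every $l_i$. Write $z^+$ for the successor of $z$ in $G$, or $\infty$ if there is none. Use the offers $(i,z)$ with $z\in G\cap[l_i,u_i]$. Scan them by decreasing $z$, breaking ties by nonincreasing $\kappa_i(z^+)$.

Call a set of offers orderly if $\kappa_i(z)>\kappa_j(y^+)$ whenever $(i,z)$ precedes $(j,y)$ in it. This can be checked during the scan by remembering the least $\kappa_i(z)$ chosen so far, which takes $O(M|G|)$ values. No class occurs twice in an orderly set, since $y<z$ implies $\kappa_i(y^+)\ge\kappa_i(z)$.

Round each positive entry $x_i$ of a canonical optimum down to $z_i\in G$. We claim that the resulting set is orderly. If $z_i>z_j$, then $x_i\ge z_i\ge z_j^+\ge x_j+1$, and \eqref{eq:exch} gives
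\[
\kappa_i(z_i)\ge\kappa_i(x_i)>\kappa_j(x_j+1)\ge\kappa_j(z_j^+).
\]
If $z_i=z_j=z$ and $i$ is scanned first, then $\kappa_i(z)\ge\kappa_i(z^+)\ge\kappa_j(z^+)$. Equality throughout is impossible, since $\kappa_i(z)\ne-\infty$, $\kappa_j(z^+)\ne+\infty$ and $i\ne j$.

Taking $G=\{1,\dots,N_1\}$ and the table of Section~\ref{sec:exact} gives the exact algorithm.

For the FPTAS, take a power of two $a\ge2/\eps$. Let $G$ consist of the numbers $l_i+t\le u_i$ with $t\in\Gamma_a\cup\{0\}$, over all $i$. It has polynomial size, and $z_i-l_i\ge(1-1/a)(x_i-l_i)$. Concavity and $f_i(l_i)\ge0$ give $f_i(z_i)\ge(1-1/a)f_i(x_i)$.

Round the profit of each offer down to a multiple of $F/(aM)$, where $F=\max_if_i(u_i)\le\OPT$. This loses at most $\OPT/a$, and leaves $O(aM^2)$ possible total profits. For each pointer, number of offers and rounded profit, store the least total size of a fitting orderly set. By Lemma~\ref{lem:basic}(c), the scan computes this table in polynomial time.
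\end{proof}

\section{Strong NP-hardness with Two Allowed Sizes}\label{app:hard}

\begin{theorem}\label{thm:hard}
Suppose that each class has a linear profit and two allowed positive sizes, in place of an interval. The resulting problem is strongly NP-hard and has no FPTAS unless $\mathrm{P}=\mathrm{NP}$, even for strictly decreasing targets.
\end{theorem}
\begin{proof}
We reduce from Exact Cover by 3-Sets, which is NP-complete~\cite{GJ}. Given $3q$ elements and $m>q$ triples of them, it asks whether some of the triples partition the elements.

\emph{The instance.} Create \emph{bins} numbered $1,\dots,L$, each with a quota $n_k$. There is one bin of quota $1$ for each element, one of quota $3$ for each triple, and a spare bin of quota $3(m-q)$. Let $W=6m$. The target consists of the numbers
\[
kW+n_k+1-2t\qquad(1\le k\le L,\ 1\le t\le n_k)
\]
in decreasing order. These $6m$ numbers are distinct, and those of bin $k$ are at distance less than $W/2$ from $kW$.

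Each triple gives six classes, and each class joins two bins and has an \emph{offset}. Three \emph{incidence} classes join the triple's bin to the bins of its three elements, with offset $0$. Three \emph{auxiliary} classes join the triple's bin to the spare bin, with offsets $-1,-1,2$. A class $e$ that joins bins $k$ and $k'$ with offset $d_e$ has allowed sizes $y_e=kW+d_e$ and $y'_e=k'W+d_e$. Choosing a size places the class in the corresponding bin. Its unit profit is the integer $p_e=(y_e+y'_e)/2$.

\emph{An upper bound on the profit.} Let $T_k=(k-\frac12)W$ and $\phi(z)=W\sum_{k=1}^L(z-T_k)^+$. For $z=kW+d$ with $1\le k\le L$ and $|d|<W/2$, summation gives $\phi(z)=(z^2-d^2)/2$. Hence both allowed sizes $z$ of class $e$ satisfy
\[
p_ez=\phi(z)+c_e,\qquad\text{where } c_e=(y_ey'_e+d_e^2)/2>0 .
\]
If $x$ is feasible and has $r$ entries above $T_k$, then
\[
\sum_e(x_e-T_k)^+=\Top_r(x)-rT_k\le\sum_{t\le r}(N_t-T_k)\le\sum_t(N_t-T_k)^+ .
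\]
No $N_t$ equals $T_k$. So equality holds exactly when the entries of $x$ above $T_k$ agree with those of $\N$ in number and in sum. It follows that the profit is at most $\Theta=\sum_t\phi(N_t)+\sum_ec_e$, with equality exactly when the following holds:
\begin{quote}
$(*)$ every class is used, and every bin $k$ holds $n_k$ classes whose offsets sum to $0$.
\end{quote}

\emph{Correctness.} Under $(*)$, the bin of a triple holds three of the offsets $0,0,0,-1,-1,2$, with sum zero. These are either its three incidence classes or its three auxiliary classes. The triples of the second kind send all their incidence classes to element bins. Each element bin holds exactly one class, so these triples form an exact cover.

Conversely, take an exact cover. For a triple in the cover, place its auxiliary classes in its own bin. For any other triple, place its incidence classes there. Put each remaining class in its other bin. Then $(*)$ holds. In a bin of quota $n$, the $t$ largest offsets sum to at most $n-t$, because all offsets are at least $-1$ and their total is zero. The corresponding sum for the target is $\sum_{j\le t}(n+1-2j)=t(n-t)\ge n-t$. Hence the allocation fits and has profit $\Theta$.

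All numbers in the instance, and all possible profits, are integers bounded by a polynomial in $m$. This proves both claims.
\end{proof}

\section{Approximation Schemes for Arbitrary Profits}\label{app:general}

Now let each class have a nondecreasing profit function $f_i$ on $\{0,\dots,U\}$, with $f_i(0)=0$, that can be evaluated in polynomial time. The number $U$ is given in binary. This includes any list of allowed sizes with arbitrary nonnegative profits: let $f_i(z)$ be the best profit available at a size of at most $z$.

We also allow a more general constraint. We maximize $\sum_if_i(x_i)$ over a nonempty family $\mathcal F\subseteq\{0,\dots,U\}^M$ that is closed under permuting and lowering entries and is given by a membership oracle.

\subsection{A Small Family of Size Vectors}

By binary search, lower $U$ to the largest size that is feasible on its own. Then $F=\max_if_i(U)$ is at most $\OPT$, and we may assume $F>0$. Let $a$ be the least power of two with $a\ge12/\eps$, put $\lambda=\log_2(aM)$, and scale so that $F=a^2M$.

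Round every value of every $f_i$ down to $\Lambda\cup\{0\}$, where $\Lambda=\Gamma_a\cap[a,F]$. The optimum remains at least $(1-1/a)\OPT-aM\ge(1-2/a)\OPT$. From now on $f_i$ denotes the rounded function.

For $v\in\Lambda$, let $s_i(v)$ be the least size at which class $i$ earns at least $v$, found by binary search. Let $L_v$ list the classes for which this size exists, by nondecreasing $s_i(v)$. Let $\sigma_v(q)$ be the size at position $q$ of this list. The set
\[
G=\{\sigma_v(q): v\in\Lambda,\ q\in\Gamma_{a^3},\ q\le|L_v|\}
\]
has $O(a^4\lambda^2)$ elements.

For a vector $y$ of $M$ sizes, let $\mathrm{val}(y)$ be the best profit obtainable by assigning its entries to distinct classes. This is a maximum-weight bipartite matching, so it can be computed in polynomial time.

\begin{lemma}\label{lem:family}
One can list a family of $(aM)^{O(a^2\log a)}$ vectors with entries in $G\cup\{0\}$, in polynomial time per vector, such that some listed $y$ lies in $\mathcal F$ and has $\mathrm{val}(y)\ge(1-7/a)\OPT$.
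\end{lemma}
\begin{proof}
Take an optimum for the rounded profits, of value $V$. Rank its classes by their profits $v_1\ge v_2\ge\cdots$, padded with zeros. We call $v_r$ the \emph{label} of rank $r$. The class $i$ holding that rank is given size $s_i(v_r)$, and ranks with label zero are vacant. We make three changes, each of which only permutes and lowers sizes.

\emph{Equal labels within cells.} Lower each $v_r$ to $v_{\up{r}}$. This loses at most $V/a$ by Lemma~\ref{lem:thin}. Below, $v_r$ denotes the new label.

\emph{Early positions in the lists.} Process the ranks $r=1,2,\dots$ in turn. Suppose that the holder of rank $r$ is beyond position $ar$ in $L_{v_r}$. At most $ar-1$ classes hold ranks smaller than $ar$. So one of the first $ar$ classes of this list holds no rank, or holds a rank of at least $ar$. Give rank $r$ to that class, vacate its old rank if it had one, and drop the former holder of rank $r$.

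The size at rank $r$ does not increase, and earlier ranks are not affected. The total loss is at most $\sum_rv_{ar}\le V/a$. Now the holder of each rank $r$ is within the first $ar$ positions of $L_{v_r}$.

\emph{Few sizes within cells.} Fix a cell of ranks with label $v>0$, right endpoint $\gamma$ and length $g$. Put $c=\max(1,g/a)$, which is a power of two by (G4). The cell has $m\le g\le ac$ holders. By (G4), their positions in $L_v$ satisfy
\[
q_1<\dots<q_m\le a\gamma\le2a^2g\le2a^3c .
\]
If $c=1$, change nothing. If $c>1$, then for each $t\ge1$ with $(t+2)c\le m$, give the $c$ classes at positions $q_{(t-1)c+1},\dots,q_{tc}$ the common size $\sigma_v(c\lceil q_{tc}/c\rceil)$. Drop the other holders.

The position $c\lceil q_{tc}/c\rceil$ lies between $q_{tc}$ and $q_{(t+1)c}$. Hence these $c$ classes still earn at least $v$ each, and their new size is at most the old sizes at positions $q_{(t+1)c+1},\dots,q_{(t+2)c}$. So the vector stays in $\mathcal F$. Fewer than $3c=3g/a$ holders are dropped. The loss over all cells is therefore at most $3V/a$.

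The final vector has value at least $(1-5/a)V\ge(1-7/a)\OPT$. Each cell contributes at most $a$ groups of entries. A group consists of $c$ copies of $\sigma_v(cj)$ for some $1\le j\le2a^3$, and this size lies in $G$.

It remains to enumerate such vectors. There are $O(a\lambda)$ cells within $[1,M]$, and $|\Lambda|=O(a\lambda)$. So there are $2^{O(a\lambda)}$ nonincreasing assignments of labels to cells. Each cell then has at most $(2a^3+1)^a$ choices for its groups. We discard descriptions that use a nonexistent position or more than $M$ entries. The total is $2^{O(a^2\lambda\log a)}=(aM)^{O(a^2\log a)}$.
\end{proof}

Testing each listed vector for membership and computing its value proves the next theorem.

\begin{theorem}\label{thm:ptas}
Maximizing a sum of nondecreasing profit functions over any family closed under permuting and lowering entries admits a PTAS, given a membership oracle.
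\end{theorem}

\subsection{An EPTAS under Majorization Constraints}

When $\mathcal F$ is the family of vectors that fit a target, a dynamic program can replace the enumeration. It builds the sorted size vector in blocks of rapidly growing length and matches classes to each block separately. Two blocks may choose the same class, and we pay for these conflicts in advance.

\begin{theorem}\label{thm:eptas}
For arbitrary nondecreasing profits and every target vector, a $(1-\eps)$-approximation can be found in time $2^{O(\eps^{-2}\log(2/\eps))}$ times a fixed polynomial in the input length.
\end{theorem}
\begin{proof}
\emph{The algorithm.} Try each shift $s\in\{0,\dots,a-1\}$. Put $R_0=0$ and $R_h=2^{s+(h-1)a}$ for $h\ge1$. \emph{Block} $h$ consists of the positions in $(R_{h-1},R_h]\cap[1,M]$. No cell crosses a boundary $R_h$, and by (G1) each block meets at most $2a^2$ cells.

A \emph{plan} for block $h$ consists of a cap $w\in\Lambda\cup\{0\}$ and nonincreasing sizes $y_r\in G\cup\{0\}$ for the positions of the block, constant on each cell. Let $\mu$ be the maximum weight of a matching between classes $i$ and positions $r$ of the block, with weights $\min(f_i(y_r),w)$. The \emph{score} of the plan is $\max(0,\mu-R_{h-1}w)$.

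We choose one plan per block, so that the concatenated sizes are nonincreasing and fit, and the total score is maximum. For each block, last size and total score, store the least total size of the plans up to that block. This is sufficient by Lemma~\ref{lem:basic}(c). Total scores are integers of at most $MF=a^2M^2$. The number of plans for a block is at most
\[
(|\Lambda|+1)(|G|+1)^{2a^2}=(a\log 2M)^{O(a^2)}\le a^{O(a^2)}M,
\]
where we used $(\ln X)^c\le c!\,X$ for $X\ge1$. This gives the stated running time.

\emph{The profit is at least the total score.} Take the matchings of the chosen plans in order, and remove from each the classes already used in earlier blocks. Block $h$ loses at most $R_{h-1}$ classes, each of weight at most its cap. What remains is a feasible allocation in which every block earns at least its score.

\emph{Some total score is large.} Take the vector $y$ of Lemma~\ref{lem:family}, sorted in nonincreasing order, with an optimal assignment of classes to positions. Apply Lemma~\ref{lem:thin} to the profits at positions $1,\dots,M$. Replace each $y_j$ by $y_{\up{j}}$, which is zero if $\up{j}>M$, and move the class from position $t_j$ to position $j$. No surviving class gets a smaller size, since $t_j\ge\up{j}$. The new vector fits and is constant on cells. Fill the empty positions with the remaining classes, and credit each class with its present profit. The credits sum to some $V\ge(1-8/a)\OPT$.

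Rank the classes by their credits $v_1\ge v_2\ge\cdots$, padded with zeros. For $k\ge1$ we have $2^{k-1}v_{2^k}\le\sum_{2^{k-1}<r\le2^k}v_r$. Hence $\sum_{k\ge0}2^kv_{2^k}\le2V$, and some shift satisfies
\begin{equation}\label{eq:shift}
\sum_{h\ge1}R_hv_{R_h}\le 2V/a .
\end{equation}
Fix this shift. The \emph{home} of a class is the block that contains its rank.

Drop every class whose position is in a block before its home. Block $h$ contains at most $R_h$ such classes, each with credit at most $v_{R_h}$. By \eqref{eq:shift}, this loses at most $2V/a$.

Next move every class that lies in a block after its home to a position in its home, leaving the other classes in place. There is room, because a block is home to exactly as many classes as it has positions. A moved class gets a size at least as large as before, so it still earns its credit.

For $h\ge2$, all credits in block $h$ are now at most $v_{R_{h-1}}$, and we use this number as the cap. For block $1$ we use $\max\Lambda$. The score of block $h$ is at least the sum of its credits minus $R_{h-1}v_{R_{h-1}}$, with no deduction for $h=1$. By \eqref{eq:shift} again, the total score is at least
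\[
(1-4/a)V\ge(1-12/a)\OPT\ge(1-\eps)\OPT.\qedhere
\]
\end{proof}

\end{document}
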